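# A causality criterion for nonlinear gravitational waves in $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum $f(R)$ theories that admit superluminal gravitational wave-fronts are determined for all real-analytic $f$. We prove that smooth solutions obey light-cone causality if and only if $f$ has no multiple zero. No symmetry, smallness or sign condition is imposed, and the solutions may pass through points with $f'(R)=0$ or $f''(R)=0$, where the scalar-tensor description fails. At a multiple zero, we construct exact waves whose front is the boundary of any prescribed open set, including bubbles of compact support in space and time. Some smoothness is necessary: $R+a_3R^3/6$ gravity has no multiple zero, yet it admits superluminal fronts of class $C^3$. In the polynomial family studied by Suvorov and Melatos, all but at most two values of the leading coefficient give a causal theory.

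## I. Introduction

A field theory is predictive only if the state in one region fixes the field in some later region. In general relativity (GR), the later region is bounded by null hypersurfaces, so gravitational waves (GWs) of any amplitude cannot outrun light [1,2]. It is natural to ask which modifications of GR share this property.

The simplest modifications replace the Ricci scalar $R$ in the action by a function $f(R)$ [3]. Their linear waves obey wave and Klein-Gordon equations [4]. The nonlinear equations can be recast as a hyperbolic scalar-tensor system [5], for which LeFloch and Ma have developed local and global existence theories [6]. This reduction needs $f'(R)\neq0$ and $f''(R)\ne0$. Every polynomial of degree two or more violates one of these conditions at some real $R$, so the reduction does not decide whether any such theory is causal.

Suvorov and Melatos [7] found exact waves with arbitrary phase speeds, and others with non-null fronts, in polynomial theories with one tuned coefficient. They concluded that the linear criteria for excluding superluminal waves are incomplete. Their solutions belong to a degenerate class: if $f(R_0)=f'(R_0)=0$, then every metric with $R=R_0$ is a solution [8,9]. Casado-Turrión, de la Cruz-Dombriz and Dobado pointed out that this threatens predictability [9].

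Less is known about the other degeneracies. Continuations through $f'=0$ have been studied in static spherical symmetry [10], and weak cosmological singularities occur at $f''=0$ [11]. Glavan and Vokrouhlický [12] showed recently that the Hamiltonian constraints degenerate on both loci, and that cosmological solutions of $R+aR^2$ gravity cross $f'=0$. To our knowledge, it has not been decided whether nonlinear evolution is unique or causal at such points.

The aim of this paper is to settle the question for smooth vacuum solutions. In Section II we define causality and state the criterion. In Section III we classify the degenerate points of a solution, and in Section IV we prove that only a multiple zero of $f$ can support a superluminal front. In Section V we construct exact solutions which show that the criterion is sharp, and we apply it to polynomial models. Its scope is discussed in Section VI.

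## II. Causality in modified gravity

Spacetimes are four-dimensional with signature $(-,+,+,+)$. Solutions are $C^\infty$ except in Sec. V C. We write $X\lesssim Y$ if $X\le CY$ near the point under study, and $|\cdot|$ for a coordinate norm.

A phase speed does not measure the speed of a signal, so we work with fronts.

**Definition.** A theory is *causal* if the following holds. Whenever two solutions $g$ and $\hat g$ coincide on the past side of a space-like hypersurface $\Sigma$ near $p\in\Sigma$, there is a local diffeomorphism $\Psi$ near $p$, equal to the identity on that side, with $\Psi^*\hat g=g$.

If no such $\Psi$ exists, then $\Sigma$ is a superluminal front that no change of coordinates removes.

**Theorem.** *Let $f$ be real-analytic on an open interval, in which $R$ takes its values. Vacuum $f(R)$ gravity is causal if and only if there is no $R_0$ in the interval with $f(R_0)=f'(R_0)=0$.*

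The proof examines the first points at which two solutions differ. Call $p$ an *initial point* of a closed set $K$ if $p\in K$ and some smooth function $t$, with time-like gradient and increasing to the future, has a local minimum on $K$ at $p$.

**Lemma 1.** *Let $K$ be closed in a globally hyperbolic spacetime. If $q\in I^+(K)$ and $K\cap J^-(q)$ is compact, then $I^-(q)$ contains an initial point of $K$.*

*Proof.* The Lorentzian distance $d(\cdot,q)$ attains a positive maximum on $K$ at some $p$. Take $q'$ close to $p$ on a maximising geodesic from $p$ to $q$. For $x\in K$ near $p$,
$$d(x,q')+d(q',q)\le d(x,q)\le d(p,q),$$
with equality at $x=p$. Hence $t=-d(\cdot,q')$ has the required properties. ∎

Lemma 1 connects the definition to the usual domain of dependence. Write two solutions of a causal theory in the same Gaussian coordinates based on $\Sigma$, and suppose that they agree to the past of $\Sigma$. At an initial point of $\operatorname{supp}(\hat g-g)$, the isometry $\Psi$ would fix the coordinate geodesics and so be the identity, which is a contradiction. By Lemma 1 the solutions agree throughout the domain of dependence $D^+(\Sigma)$ defined by the null cones of $g$.

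**Lemma 2.** *Let $p$ be an initial point of $K$. Let $J$ be a Lipschitz vector field supported in $K$, everywhere future causal or zero, with $\nabla\cdot J\lesssim|J|$. Then $J=0$ near $p$.*

*Proof.* Normalise $t(p)=0$ and add to $t$ the squared coordinate distance from $p$. Then $K\cap\{t\le\epsilon\}$ is compact in a small neighbourhood of $p$ for small $\epsilon$. Since $J(t)\gtrsim|J|$, we have $\nabla\cdot(e^{-\lambda t}J)\le-e^{-\lambda t}|J|$ for large $\lambda$. The integral of the left side over $t<\epsilon$ is the flux through $t=\epsilon$, which is non-negative. ∎

## III. Degenerate points

### A. Field equations

The vacuum equations are [3]
$$f'(R)R_{ab}-\tfrac12 f(R)g_{ab}+(g_{ab}\Box-\nabla_a\nabla_b)f'(R)=0. \tag{1}$$
With $\phi=f'(R)$, they give
$$\phi R_{ab}=\nabla_a\nabla_b\phi+Bg_{ab},\qquad \Box\phi=W, \tag{2}$$
where $B=(2Rf'-f)/6$ and $W=(2f-Rf')/3$.

In Sections III and IV we assume that $f$ has no multiple zero. If $f''\equiv0$, then (1) either has no solutions or is Einstein's equation with a cosmological constant, which is causal [1,2]. We therefore assume $f''\not\equiv0$.

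### B. A normal form

The following equation arises for both kinds of degeneracy:
$$\nabla s\cdot\nabla s=c\,s,\qquad c\ \text{smooth}. \tag{3}$$

**Lemma 3.** *Let (3) hold, with $s=0$, $ds=0$ and $c\neq0$ at $p$. Put $T=-\operatorname{sgn}(c)\,s$. There are coordinates $(x,y)$ centred at $p$ in which one of the following holds.*

*(a) $T=-|x|^2$, and one of the vectors $\partial/\partial y^i$ is time-like. This includes $T\equiv0$.*

*(b) $T=(x^0)^2-|x'|^2$, where $x=(x^0,x')$. Every future time-like curve leaving $\{x=0\}$ immediately enters $\Omega=\{x^0>|x'|\}$.*

*The Hessian of $s$ at $p$ determines which case occurs.*

*Proof.* Let $H$ be that Hessian, viewed as an endomorphism. The quadratic terms of (3) give $2H^2=cH$. Thus $2H/c$ is the orthogonal projection onto a nondegenerate subspace $E$.

By the Morse lemma with parameters, $T$ is a nondegenerate quadratic form in $\dim E$ variables $x$, plus a function $\rho(y)=O(|y|^3)$. At $x=0$, equation (3) gives $|\rho|\lesssim|\partial\rho|^2$. Hence $r=|\rho|^{1/2}$ obeys $|\partial r|\ge\kappa>0$ wherever $r>0$.

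Suppose that $r(y_0)>0$ for a very small $y_0$. Since $r=O(|y|^{3/2})$, the function $r(y)-\kappa|y-y_0|/2$ is negative on a small sphere about $y_0$. It therefore has a positive interior maximum, at which $|\partial r|\le\kappa/2$. This contradiction shows that $\rho\equiv0$ near the origin.

If $E$ is space-like or zero, then $\ker H=E^\perp$ contains a time-like vector, and we obtain (a). Otherwise $T$ has the form in (b). The terms of (3) quadratic in $x$ then give $\nabla x^\alpha\cdot\nabla x^\beta=|c|\,\eta^{\alpha\beta}/4$ on $\{x=0\}$. With a suitable sign for $x^0$, every future time-like vector $v$ there has $v^0>|v'|$. ∎

### C. Points with $f'\ne0$

Multiply $f$ by a constant so that $\phi(p)=1$. There is an analytic coordinate $\sigma(R)$, vanishing at $R(p)$, such that $u:=\pm\ln\phi=\sigma^m$ for an integer $m\geq1$. We have $m\ge2$ exactly when $f''=0$ at $p$.

In this subsection and in Sec. IV B, all geometric quantities refer to the Einstein-frame metric, which is $\phi$ times the physical one. The exception is $R$, which remains the physical scalar curvature. Equations (2) become
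$$R_{ab}=\tfrac32\nabla_au\nabla_bu+V(\sigma)g_{ab},\qquad \Box u=G(\sigma). \tag{4}$$
Here $V=(R\phi-f)/2\phi^2$ and $G=\pm W/\phi^2$, so that $dV=\tfrac32G\,du$. The difficulty is that $G$ need not be Lipschitz in $u$.

Written out, the scalar equation is
$$m\sigma^{m-1}\Box\sigma+m(m-1)\sigma^{m-2}\nabla\sigma\cdot\nabla\sigma=G(\sigma). \tag{5}$$
Let $m\geq2$. If $G(0)\ne0$, evaluating (5) at $p$ forces $m=2$ and $d\sigma\ne0$. If $G(0)=0$, then $G'(0)\ne0$, because $dW/dR=(f'-Rf'')/3=1/3$ at $p$. In that case there are three possibilities.

* For $m\ge4$, dividing (5) by $\sigma$ shows that $p$ is not a limit of points with $\sigma\ne0$.
* For $m=3$, the same division shows that either $\sigma\equiv0$ near $p$, or $6\nabla\sigma\cdot\nabla\sigma=G'(0)$ at $p$.
* For $m=2$, $\sigma$ satisfies (3) with $c=G(\sigma)/2\sigma-\Box\sigma$.

Suppose in the last case that $d\sigma(p)=0$. Then $2H^2=cH$ and $2c=G'(0)-2\operatorname{tr}H$ at $p$. If $c(p)$ vanished, $H$ would be nilpotent and hence traceless, giving $G'(0)=0$. So Lemma 3 applies, and $G'(0)=(2+\dim E)\,c(p)$.

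Every point with $f'\neq0$ is therefore of one of four types, which is determined by the 2-jet of $\sigma$.

* **A1.** $m=1$; or $m\ge3$ and $\sigma\equiv0$ near $p$.
* **A2.** $m=2$ and $d\sigma\ne0$.
* **A3.** $m=3$ and $\nabla\sigma$ is space-like; or $m=2$ and Lemma 3(a) holds.
* **A4.** $m=3$ and $\nabla\sigma$ is time-like; or $m=2$ and Lemma 3(b) holds.

### D. Points with $f'=0$

Here we use the physical metric. By (2), $\nabla_a\nabla_b\phi=fg_{ab}/6$ at $p$. This has rank four, because $f\ne0$. If $f''$ vanished at $p$, the same Hessian would equal $f'''\nabla_aR\nabla_bR$, which has rank at most one. Hence $f''\ne0$, and $R$, $B$ and $W$ are smooth functions of $\phi$ near $p$.

We call $p$ of type **B1**, **B2**, **B3** or **B4** according as $\nabla\phi(p)$ is time-like, null and nonzero, zero, or space-like.

In types B2 and B3, $\phi$ satisfies (3). To see this, note that $\nabla(\nabla\phi\cdot\nabla\phi)=-2B\nabla\phi$ on $\{\phi=0\}$. So $\nabla\phi\cdot\nabla\phi$ is locally constant on the regular part of that set. In type B2 it therefore vanishes on $\{\phi=0\}$ and is divisible by $\phi$.

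In type B3, Morse coordinates give $\phi=\pm[(x^0)^2-|x'|^2]$ with $x'\in\mathbb R^3$. By continuity at the vertex, $\nabla\phi\cdot\nabla\phi$ vanishes on the cone. The Malgrange division theorem [13] gives
$$\nabla\phi\cdot\nabla\phi=c\phi+r_0(x')+r_1(x')x^0$$
with smooth coefficients, and setting $x^0=\pm|x'|$ shows that $r_0=r_1=0$. The quadratic terms give $c(p)=f/3\neq0$. Thus Lemma 3(b) holds with $\{x=0\}=\{p\}$, and the other points of the cone are of type B2.

## IV. Nonlinear waves

Let $g$ and $\hat g$ be as in the Definition. Write $\delta X=\hat X-X$ and $h=\delta g$, and let $K$ be the support of the difference of the physical metrics. If $p\in K$, then $p$ is an initial point. It suffices to show that, in a suitable gauge, none of the eight types can be an initial point.

### A. Energy estimates

Let $N$ be a future unit time-like field and $\tau$ a positive function. Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm defined on tensors by $g_{ab}+2N_aN_b$. For a tensor field $U$, put
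$$J_a[U]=-\langle\nabla_aU,\nabla_NU\rangle+\tfrac12N_a\left(\langle\nabla^bU,\nabla_bU\rangle+\tau^{-2}\|U\|^2\right). \tag{6}$$
This is a sum of Klein-Gordon currents, so it is future causal or zero. Its density is $-J\cdot N=\frac12(\|\nabla U\|^2+\tau^{-2}\|U\|^2)$. Differentiation gives
$$\big|\nabla\cdot J+\langle\Box U,\nabla_NU\rangle\big|\lesssim\left(\frac{1+\|\nabla\tau\|}{\tau}+\|\nabla N\|+\tau\|\mathrm{Riem}\|\right)|J\cdot N|. \tag{7}$$

Take $\tau=1$ and $N$ smooth. Lemma 2 then shows that fields supported in $K$ with $|\Box U|\lesssim|U|+|\nabla U|$ vanish near any initial point. We call this the *regular estimate*.

We also need a singular version, of Fuchsian type [14]. We allow $N$ to become infinitely boosted, so that one statement covers space-like hypersurfaces, null hypersurfaces and cones.

**Lemma 4.** *Let $p$ be an initial point of $K$. Let $T$ be smooth, with $T(p)=0$ and $\nabla T\cdot\nabla T=-cT$ for a smooth $c>0$. Let $\Omega$ be a component of $\{T>0\}$ on which $T$ increases to the future. Assume that future time-like curves leaving any initial point near $p$ immediately enter $\Omega$. On $\Omega$ put $\tau=T^{1/2}$ and $N=-\nabla T/(cT)^{1/2}$. Then the following hold near $p$.*

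*(i) $K\subset\overline\Omega$, and smooth fields supported in $K$ are $O(\tau^n)$ for every $n$.*

*(ii) A smooth tensor of rank $j$ has norm $O(\tau^{-j})$. Moreover $\|\mathrm{Riem}\|\lesssim\tau^{-2}$ and $\|\nabla N\|\lesssim\tau^{-1}$.*

*(iii) Finitely many smooth tensors $U_j$ supported in $K$ all vanish if, for some integers $k_j$,*
$$\tau^{-k_j}\|\Box U_j\|\lesssim\frac{\mathcal D}{\tau},\qquad \mathcal D:=\sum_j\tau^{-k_j}\left(\|\nabla U_j\|+\frac{\|U_j\|}\tau\right). \tag{8}$$

*Proof.* (i) Work in a small globally hyperbolic neighbourhood of $p$ whose Cauchy surface lies in $\{t=t(p)\}$. A future time-like curve cannot leave $\Omega$, because $T$ increases along it. Lemma 1 therefore gives $I^+(K)\subset\Omega$, and so $K\subset\overline\Omega$.

No point of $K$ lies in the chronological past of a point of $\partial\Omega$. Fields supported in $K$ thus vanish to infinite order on $\partial\Omega$. Since $\nabla\tau=-\frac12\sqrt c\,N$, the function $\tau$ decreases at a rate $\gtrsim1$ along the past-directed flow of a smooth unit time-like field $n$. The distance to $\partial\Omega$ is therefore $O(\tau)$, and (i) follows.

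(ii) Write $N=n\cosh\beta+n'\sinh\beta$, with $\beta\ge0$ and $n'$ a unit vector orthogonal to $n$. Consider the basis made of $N$, $e^{-\beta}(n-n')$, and an orthonormal pair orthogonal to $n$ and $n'$. Its Gram matrix for $\langle\cdot,\cdot\rangle$ is constant. The last three vectors have bounded components, while $|N|\lesssim\tau^{-1}$. This proves the first claim. The second follows because at most two slots of the Riemann tensor can hold $N$ without giving zero.

Differentiating the equation for $T$ gives
$$2N^a\nabla_a\nabla_bT=(c\nabla_bT+T\nabla_bc)/(cT)^{1/2},$$
which has bounded norm. The components of $\nabla\nabla T$ that do not involve $N$ are bounded too. Hence $\|\nabla\nabla T\|\lesssim1$ and $\|\nabla N\|\lesssim\tau^{-1}$.

(iii) Put $J=\tau^{-\lambda}\sum_j\tau^{-2k_j}J[U_j]$. By (i), it extends by zero to a smooth field. By (7), (8) and (ii),
$$\nabla\cdot J\le(C-\lambda/C)\,\tau^{-\lambda-1}\mathcal D^2,$$
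with $C$ independent of $\lambda$. Take $\lambda$ large and apply Lemma 2. ∎

Except in type B4, we use the wave-map gauge [2]. Solve the semilinear wave-map equation from $\hat g$ to $g$ near $p$, with the Cauchy data of the identity on $\Sigma$. The solution is a local diffeomorphism, equal to the identity on the past side. After transporting $\hat g$ by it, we have $\hat g^{ab}\delta\Gamma^c_{ab}=0$. Consequently $\hat\Box=\hat g^{ab}\nabla_a\nabla_b$ on scalars, and
$$\delta R_{ab}=-\tfrac12\Box h_{ab}+\mathrm{Riem}*h+\mathcal Q. \tag{9}$$

A star denotes a sum of contractions. The symbol $\mathcal Q$ denotes nonlinear terms, each of which is a difference field or its first derivative multiplied by a smooth tensor supported in $K$. An example is $h*\nabla\nabla h$. Such terms are admissible in the regular estimate. By Lemma 4(i), they are also admissible in (8), even after division by any power of $\tau$.

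### B. Points with $f'\neq0$

Impose the wave-map gauge on the Einstein-frame metrics, and put $w=\hat\sigma^m-\sigma^m$. From (4) and (9),
$$\begin{aligned}\Box h&=\mathrm{Riem}*h+\nabla u*\nabla w-2\hat Vh-2\,\delta V\,g+\mathcal Q,\\ \Box w&=\delta G+h^{ab}\nabla_a\nabla_bu+\mathcal Q.\end{aligned} \tag{10}$$
In every case $|\delta V|+|\delta G|\lesssim|\delta\sigma|$. At an initial point the two solutions have the same Taylor series, and hence the same type. We obtain a contradiction by showing that $U=(h,w)$ vanishes nearby.

**Type A1.** Here $|\delta\sigma|\lesssim|w|$, and the regular estimate applies. The same holds at every nearby point with $\sigma\ne0$.

**Type A2.** The function $s=\sigma+\hat\sigma$ can be used as a coordinate, and $\delta\sigma=w/s$. Take $t$ and $\epsilon$ as in the proof of Lemma 2. Let $\zeta(t)$ be a cutoff equal to one for $t\le\epsilon/2$ and to zero for $t\ge\epsilon$. For large $\lambda$, the ordinary energy identity integrated against $e^{-2\lambda t}$ gives
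$$\lambda\big|e^{-\lambda t}\partial(\zeta U)\big|_{L^2}+\lambda^2\big|e^{-\lambda t}\zeta U\big|_{L^2}\lesssim\big|e^{-\lambda t}\Box(\zeta U)\big|_{L^2}, \tag{11}$$
where the norms are taken over spacetime.

Since $w=0$ on $s=0$, Hardy's inequality in the variable $s$ gives
$$\big|e^{-\lambda t}\zeta\,\delta\sigma\big|_{L^2}\lesssim\big|\partial(e^{-\lambda t}\zeta w)\big|_{L^2}.$$
For large $\lambda$, every term coming from (10) is therefore absorbed by the left side of (11). The remaining terms contain derivatives of $\zeta$ and are $O(e^{-\lambda\epsilon/2})$. Letting $\lambda\to\infty$ gives $U=0$ for $t<\epsilon/2$.

**Type A3.** There is a smooth future unit time-like field $N$ with $N\sigma=0$. We use a relative energy in the sense of Dafermos [15],
$$Q=\int_\sigma^{\hat\sigma}[G(s)-G(\sigma)]\,ms^{m-1}\,ds,\qquad NQ=\delta G\;Nw. \tag{12}$$
For $m=3$ we have $G'(0)=6\nabla\sigma\cdot\nabla\sigma>0$. For $m=2$, the quantities $\sigma$, $\hat\sigma$ and $G'(0)$ all have the sign of $c(p)$ wherever they are nonzero. In both cases $Q\ge0$, and $s^m$ is monotone between $\sigma$ and $\hat\sigma$. The monotonicity and $dV=\frac32G\,du$ give $|\delta V|\lesssim|w|$.

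Take $J=J[h]+J[w]+QN$ with $\tau=1$. By (7) and (12), the terms containing $\delta G$ cancel in $\nabla\cdot J$. The rest is $O(|J|)$, so Lemma 2 applies.

**Type A4.** For $m=3$, take $T=\sigma^2$ and let $\Omega$ be the future side of $\{\sigma=0\}$. Nearby initial points lie on this hypersurface, by the A1 argument. For $m=2$, take $T$ and $\Omega$ from Lemma 3(b). Nearby initial points lie in $\{x=0\}$, by the A1 and A2 arguments. Lemma 4 applies in both cases.

In $\Omega$ we have $|\delta\sigma|\lesssim|w|/\tau^2$. For $m=3$ this follows from $\sigma^2+\sigma\hat\sigma+\hat\sigma^2\ge\frac34\sigma^2$. For $m=2$ it follows from $|\sigma|=\tau^2$ and $\delta\sigma=O(\tau^3)$. Together with Lemma 4(ii), equations (10) now give (8) with all $k_j=0$.

### C. Space-like, null and conical zeros of $f'$

Impose the wave-map gauge on the physical metrics, and put $\psi=\delta\phi$. From (2) and (9),
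$$\begin{aligned}\phi\,(\Box h+\mathrm{Riem}*h)&=-2\nabla\nabla\psi+\nabla\phi*\nabla h+2\psi\,\mathrm{Ric}-2B_\phi\psi g-2Bh+\mathcal Q,\\ \Box\psi&=h*\nabla\nabla\phi+W_\phi\psi+\mathcal Q,\\ \Box\nabla\psi&=\nabla h*\nabla\nabla\phi+h*\nabla^3\phi+\mathrm{Ric}*\nabla\psi+\nabla(W_\phi\psi)+\mathcal Q,\end{aligned} \tag{13}$$
where a subscript $\phi$ denotes $d/d\phi$. The last line is the gradient of the second. Its remainder is of type $\mathcal Q$ because each nonlinear term in the second line contains an undifferentiated $h$ or $\psi$.

Where $\phi\ne0$, the regular estimate applies to $(h,\nabla\psi,\psi)$. All initial points near $p$ therefore lie in $\{\phi=0\}$.

**Type B1.** Take $T=\phi^2$ and let $\Omega$ be the future side of $\{\phi=0\}$. Then $N$ is smooth up to the boundary and $|\phi|=\tau$. Hence (13) gives (8) with all $k_j=0$.

**Type B2.** Take $T=\pm\phi\,e^{\Lambda t}$ and $\Omega=\{T>0\}$, with the sign chosen so that $\pm\phi$ increases to the future. By (3),
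$$\nabla T\cdot\nabla T=\pm Te^{\Lambda t}\left(c+2\Lambda\nabla\phi\cdot\nabla t+\Lambda^2\phi\,\nabla t\cdot\nabla t\right).$$
Since $\pm\nabla\phi\cdot\nabla t<0$, the coefficient of $T$ is negative near $p$ for a large constant $\Lambda$. So Lemma 4 applies.

Now $\phi$ is $T$ times a smooth nonvanishing function, so $|\phi|$ is comparable to $\tau^2$ and $\|\nabla\phi\|\lesssim\tau$. The first equation in (2) and its gradient then give $\|\nabla\nabla\phi\|\lesssim1$ and $\|\nabla^3\phi\|\lesssim\tau^{-1}$. Thus (13) yields
$$\begin{aligned}\|\Box h\|&\lesssim\tau^{-1}\|\nabla h\|+\tau^{-2}\|h\|+\tau^{-2}\|\nabla\nabla\psi\|+\tau^{-4}|\psi|,\\ \|\Box\nabla\psi\|&\lesssim\|\nabla h\|+\tau^{-1}\|h\|+\tau^{-2}\|\nabla\psi\|+|\psi|,\\ |\Box\psi|&\lesssim\|h\|+|\psi|,\end{aligned}$$
up to the admissible terms from $\mathcal Q$. These imply (8) for $(h,\nabla\psi,\psi)$ with $k_j=(0,1,2)$.

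**Type B3.** The other points of the cone are of type B2, so $p$ is the only possible initial point nearby. Take $T=\pm\phi$ and $\Omega$ from Lemma 3(b). The estimates of type B2 hold unchanged.

### D. Time-like zeros of $f'$

In type B4 the set $\{\phi=0\}$ is a time-like wall, on which the difference fields are not known to vanish. We use instead a frame formulation of the Bianchi identities, of the kind developed for GR by Friedrich and Nagy [16]. The singular terms then cancel in the energy identity.

Let $\nu=(\nabla\phi\cdot\nabla\phi)^{1/2}>0$ and $e_3=\nabla\phi/\nu$. On $\Sigma$, choose coordinates $(y^1,y^2,\phi)$ and orthonormal vectors $e_0,e_1,e_2$ tangent to the level sets of $\phi$, with $e_0$ future time-like. For each solution, follow the geodesics *of the level sets* with initial velocity $e_0$ and proper time $s$. Transport the three vectors in parallel within the level sets.

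Identify the two solutions through the coordinates $(s,y^1,y^2,\phi)$. This identification is the identity to the past of $\Sigma$. Both solutions now have the same $\phi$ and the same $e_0=\partial_s$.

Below, Latin indices are frame indices, with $i,j\in\{0,1,2\}$ and $I,J\in\{1,2,3\}$. Put $\omega_{abc}=g(\nabla_{e_a}e_b,e_c)$. The gauge, equation (2) and the structure equations give
$$\begin{gathered}\omega_{0ij}=0,\qquad \omega_{a3i}=(\phi R_{ai}-B\eta_{ai})/\nu,\qquad\partial_s\nu=\phi R_{03},\\ \partial_se_a^\mu=(\omega*e)^\mu_a,\qquad \partial_s\omega_{aij}=-R_{0aij}+(\omega*\omega)_{aij}.\end{gathered} \tag{14}$$
Our convention is $[\nabla_a,\nabla_b]v_c=R_{abcd}v^d$.

Let $F_{abcd}=\delta R_{abcd}$ and $S_{ab}=\delta R_{ab}$ be the differences of the frame components. Then $\delta\nu/\phi=\int_0^sS_{03}\,ds$ is smooth. For $Z=(\delta e_a^\mu,\ \delta\omega_{aij},\ \delta\nu/\phi)$, equations (14) imply
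$$|\partial_sZ|+|\delta\omega|\lesssim|Z|+|F|. \tag{15}$$

Write $\phi_a=\nabla_a\phi=\nu\delta_{a3}$. The curl of (2) is
$$\nabla_a(\phi R_{bc})-\nabla_b(\phi R_{ac})=R_{abcd}\phi^d+B_\phi(\phi_ag_{bc}-\phi_bg_{ac}).$$
Combining it with $\nabla^aR_{abcd}=\nabla_cR_{db}-\nabla_dR_{cb}$ gives
$$\nabla^a(\phi R_{abcd})=\phi_dR_{bc}-\phi_cR_{bd}+B_\phi(\phi_cg_{bd}-\phi_dg_{bc}).$$
We also have $\nabla_{[e}R_{ab]cd}=0$ and $\nabla^aR_{ac}=\frac12R_\phi\phi_c$.

Subtract these four identities for the two solutions. Every term containing $\delta e$ or $\delta\omega$ carries a factor $\phi$, and so does $\delta\nu$. Up to errors $\phi\,O(|Z|+|F|)$, we obtain
$$\begin{aligned}\phi\,e_0F_{0Jcd}&\approx e_I(\phi F_{IJcd})-\nu(\delta_{d3}S_{Jc}-\delta_{c3}S_{Jd}),\\ \phi\,e_0F_{IJcd}&\approx\phi\,(e_IF_{0Jcd}-e_JF_{0Icd}),\\ \phi\,e_0S_{Jc}&\approx e_J(\phi S_{0c})+\nu F_{0Jc3},\\ \phi\,e_0S_{0c}&\approx\phi\,e_JS_{Jc}.\end{aligned} \tag{16}$$

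Sum repeated indices with positive signs, and define
$$\begin{aligned}\mathcal E&=\tfrac12F_{0Jcd}F_{0Jcd}+\tfrac14F_{IJcd}F_{IJcd}+S_{0c}S_{0c}+S_{Jc}S_{Jc},\\ P_I&=F_{0Jcd}F_{IJcd}+2S_{0c}S_{Ic}.\end{aligned}$$
These are sums of Maxwell and scalar-wave densities and fluxes, so $(P_IP_I)^{1/2}\le\mathcal E$. Also $|F|^2\lesssim\mathcal E$.

Multiply the lines of (16) by $F_{0Jcd}$, $\frac12F_{IJcd}$, $2S_{Jc}$ and $2S_{0c}$, and add. The first and third lines contribute $\mp2\nu F_{0Jc3}S_{Jc}$, which cancel. What remains is
$$e_0(\phi\mathcal E)-e_I(\phi P_I)=\phi\,O(\mathcal E+|Z|^2).$$
Together with (15), this shows that the Lipschitz field
$$J=|\phi|\left[(\mathcal E+|Z|^2)e_0-P_Ie_I\right]$$
satisfies the hypotheses of Lemma 2, applied to its own support. Hence $Z=0$ near $p$. The frames agree, and so do the metrics.

This exhausts the eight types. A theory without a multiple zero is therefore causal.

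## V. Exact solutions

In Secs. V A and V B we suppose that $f(R_0)=f'(R_0)=0$. Any metric with $R=R_0$ then solves (1) [8,9].

### A. Arbitrary front speed

For $\varepsilon=\pm1$, consider
$$ds^2=\varepsilon\,d\xi^2+b(\xi)\left[-\varepsilon\,dx^2+e^{2\beta(\xi)}dy^2+e^{-2\beta(\xi)}dz^2\right]. \tag{17}$$
Its Ricci scalar is $-\varepsilon(3b''/b+2\beta'^2)$. It is therefore a solution, for any profile $\beta$, wherever $b>0$ satisfies
$$3b''+(2\beta'^2+\varepsilon R_0)\,b=0. \tag{18}$$

The metric is conformal to the product of a line and a three-metric. If $\eta=\int b^{-1/2}d\xi$, the principal sectional curvatures of the latter are, up to a common sign, $\beta_\eta^2\pm\beta_{\eta\eta}$ and $-\beta_\eta^2$. The Weyl tensor vanishes only where these are equal, so it is nonzero wherever $\beta'\ne0$.

Compare $\beta\equiv0$ with a smooth $\beta$ that vanishes for $\xi\le0$ and has $\beta'>0$ for $\xi>0$, using the same $b$ for $\xi\le0$. The first solution is conformally flat. The second is not conformally flat near any point of $\xi=0$, so no isometry relates them.

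For $\varepsilon=-1$ the front is space-like, and has any chosen speed $v>1$ in a suitably boosted frame. This completes the proof of the Theorem. The choice $\varepsilon=+1$ gives fronts of any speed $v<1$.

### B. Arbitrary front shape

The anisotropic fronts of Ref. [7] are invariant along a null direction. In fact the shape of a front is unrestricted.

**Proposition 1.** *Let $g_0$ be the maximally symmetric spacetime with $R=R_0$, and let $O$ be any open subset of it. There is a smooth solution that equals $g_0$ outside $O$ and is not an Einstein metric in any neighbourhood of any point of $\partial O$.*

For bounded $O$ in Euclidean space, the analogous statement is false by the positive mass theorem; see Ref. [17] for the Riemannian theory. As in obstruction-free gluing [17,18], we use quadratic terms to control finitely many linear obstructions.

*Proof.* We first construct one small bubble. Take
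$$ds^2=-\frac{Y}{r^2}\,dv^2+2\,dv\,dx+r^2\,d\Omega_2^2, \tag{19}$$
where $d\Omega_2^2$ is the round metric, and $Y$ and $r$ depend on $(v,x)$. With dots and primes denoting $\partial_v$ and $\partial_x$, the equation $R=R_0$ reads
$$Y''+2r''Y/r+R_0r^2-2+4\dot rr'+8r\dot r'=0. \tag{20}$$
The background is $r=x$ and $Y=Y_0=x^2-R_0x^4/12$. Choose the unit of length so small that $|R_0|<12$, and so that the region $0\le v\le1$, $\frac12\le x\le2$ fits inside a given coordinate ball.

Set $r=x+\rho$, where
$$\rho=\mu_0(v)b_0(x)+\mu_1(v)b_1(x)+\chi'',\qquad\chi=c_1(v)P_1(x)+c_2(v)P_2(x).$$
The four profiles are smooth and supported in $(\frac12,2)$, with $\int x^jb_k\,dx=\delta_{jk}$. Solve the linear ordinary differential equation (20) for $Y$, with $Y=Y_0$ for $x\le\frac12$. For $x\geq2$ the difference $Y-Y_0$ is linear in $x$. It vanishes there exactly when
$$I_j:=\int x^j\left[2\rho''Y/r+R_0(r^2-x^2)+4\dot\rho r'+8r\dot\rho'\right]dx=0,\qquad j=0,1. \tag{21}$$

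The $I_j$ are affine in $(\dot\mu,\dot c)$, with coefficients smooth in $(\mu,c)$. Integration by parts shows that their linear parts are $R_0\mu_1-4\dot\mu_0$ and $4\mu_0-12\dot\mu_1$. For small $(\mu,c)$, the conditions (21) are thus equivalent to a smooth system
$$\dot\mu=M\mu+q(c,\dot c)+\cdots,\qquad M=\begin{pmatrix}0&R_0/4\\1/3&0\end{pmatrix}. \tag{22}$$
Here $q$ is a quadratic form in $c$ plus a bilinear form in $(c,\dot c)$. The omitted terms are either at least cubic, or quadratic with a factor $\mu$. We seek a nonzero $c$ supported in $(0,1)$ for which $\mu(0)=\mu(1)=0$.

By (20), the first-order part of $Y-Y_0$ proportional to $\dot c$ is $12\dot\chi-8x\dot\chi'$. The part of $I_j$ bilinear in $(c,\dot c)$ is therefore
$$\int x^j\left[\chi''''\left(\frac{24\dot\chi}x-16\dot\chi'\right)+4\chi'''\dot\chi''+8\chi''\dot\chi'''\right]dx.$$
This equals $12\int x^j\chi'''\dot\chi''dx$ plus terms with at most four $x$-derivatives. Choose $P_1=P((x-1)/\ell)$ and $P_2=P'((x-1)/\ell)$, with $P$ a fixed bump function. The bilinear part becomes
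$$12\,\ell^{-4}(c_1\dot c_2-c_2\dot c_1)\int(P''')^2+O(\ell^{-3}).$$

Around a closed loop in the $c$-plane, the bilinear part of $q$ thus integrates to the signed area times a nonzero vector $\kappa$. The direction of $\kappa$ tends to that of $(3,1)$ as $\ell\to0$. Since $R_0\ne12$, we can fix $\ell$ so that $\kappa$ and $M\kappa$ are independent. The vectors $\kappa_n=e^{(1-v_n)M}\kappa$ are then independent for some $v_1,v_2\in(0,1)$.

Choose four smooth loops $c^{(i)}(v)$ with disjoint supports in $(0,1)$, two of areas $\pm1$ near $v_1$ and two near $v_2$. If they are traversed quickly enough, the vectors
$$z_i=\int_0^1e^{(1-v)M}q\big(c^{(i)},\dot c^{(i)}\big)\,dv$$
are close to $\pm\kappa_1$ and $\pm\kappa_2$. They therefore span the plane, and $\sum\alpha_i^2z_i=0$ for some $\alpha_i>0$.

For $c=\epsilon\sum\alpha_ic^{(i)}$ and $\mu(0)=0$, equation (22) gives
$$\epsilon^{-2}\mu(1)=\sum\alpha_i^2z_i+O(\epsilon),$$
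which is smooth in $(\epsilon,\alpha)$. Its derivative in $\alpha$ is onto at $\epsilon=0$. By the implicit function theorem, we can adjust $\alpha$ so that $\mu(1)=0$ for every small $\epsilon$.

The resulting solution equals $g_0$ outside a compact subset of the ball, and tends smoothly to $g_0$ as $\epsilon\to0$. It is not Einstein, because $g_{xx}=0$ while $R_{xx}=-2\rho''/r\not\equiv0$.

Finally, choose disjoint closed balls in $O$, with radii tending to zero, that accumulate at every point of $\partial O$. Place a bubble of $C^n$ norm less than $2^{-n}$ in the $n$th ball. The sum is smooth and has the stated properties. ∎

### C. Fronts of finite differentiability

The Theorem fails if one asks only that every term in (1) be continuous.

**Proposition 2.** *Let $f=R+a_3R^3/6+O(R^4)$ be analytic, with $a_3\neq0$. There is a $C^3$ solution, with $f'(R)\in C^3$, that is flat for $t\le0$ and has $R=-t^2/(18a_3)+O(t^3)$ for small $t>0$.*

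*Proof.* For a spatially flat Friedmann metric with Hubble rate $H$, the definition of $R$ and the $tt$ component of (1) are
$$\dot H=\tfrac16R-2H^2,\qquad 3Hf''\dot R=\tfrac12(Rf'-f)-3f'H^2. \tag{23}$$
Substituting $H=t^3y$ and $R=t^2z$ gives the analytic system
$$t\dot y=\frac z6-3y+O(t^2),\qquad t\dot z=-2z+\frac{z^2}{18y}-\frac y{a_3z}+O(t^2). \tag{24}$$
At $t=0$ the right sides vanish for $z=-1/(18a_3)$ and $y=z/18$. The Jacobian there is triangular, with eigenvalues $-3$ and $-1$.

The Briot-Bouquet theorem [19] provides an analytic solution through such a point whenever no eigenvalue is a positive integer. The remaining components of (1) follow from the Bianchi identity, since $H\ne0$ for small $t>0$.

The scale factor and $f'(R)$ are both $1+O(t^4)$. Extending them by $1$ for $t\le0$ gives $C^3$ functions, and (1) holds at $t=0$ by continuity. ∎

These theories have $f'=1$ on the front, and their linearisation about flat space is exactly that of GR. The mechanism is the non-Lipschitz force in (4), as in Norton's dome and its cosmological analogues [20].

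### D. Polynomial models

Suvorov and Melatos [7] consider
$$f(R)=R+\frac{a_2}{2!}R^2+\frac{a_3}{3!}R^3+\frac{a_k}{k!}R^k,\qquad k\geq4. \tag{25}$$
A multiple zero must be nonzero, so it is characterised by $kf-Rf'=0$ and $f=0$. By the Theorem, (25) fails to be causal exactly when some real $R_0$ satisfies
$$\begin{gathered}6(k-1)+3(k-2)a_2R_0+(k-3)a_3R_0^2=0,\\ a_k=-k!\,R_0^{1-k}\left(1+\tfrac12a_2R_0+\tfrac16a_3R_0^2\right).\end{gathered} \tag{26}$$
For given $a_2$, $a_3$ and $k$, this excludes at most two values of $a_k$.

Both families of waves in Ref. [7] have constant $R$ and are not Einstein. For constant $R$, equation (1) reads $f'R_{ab}=\frac12fg_{ab}$, so both require (26). The Theorem shows that this tuning cannot be avoided by looking for less symmetric waves.

Similarly, $R-2\Lambda+aR^2$ gravity is causal unless $1+8a\Lambda=0$. In particular, $R+aR^2$ gravity is causal for either sign of $a$. Its smooth continuations through $f'=0$, such as those found in Ref. [12], are unique among all smooth solutions, whether homogeneous or not.

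## VI. Discussion

We have shown that one algebraic condition decides whether an analytic $f(R)$ theory admits smooth superluminal GWs in vacuum. Without a multiple zero, the gravitational domain of dependence includes the one defined by light rays, even where the effective gravitational coupling or the scalar mass diverges. With a multiple zero, curvature can appear in a maximally symmetric spacetime behind a front of any shape. The signs of $f'$ and $f''$, which govern linear stability, play no part in the criterion.

The Theorem concerns uniqueness and finite propagation speed. It does not assert that a solution approaching a degenerate point has a smooth continuation, or that such a continuation is stable; singularities can form there instead [11]. Proposition 2 shows that uniqueness can fail for $C^3$ metrics, and we have not determined the least differentiability that restores it. We have also not treated matter, whose stress-energy tensor would alter the classification in Section III.
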